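# Second-order cone representations of Kiefer's optimality criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a design with weights $\mathbf w\ge 0$ and moment matrix $M(\mathbf w)=\sum_{i=1}^s w_iA_iA_i^T$, used to estimate $k$ linear functions of $m$ parameters. Sagnol and Harman proved that the $D$-criterion is a second-order cone representable function of $\mathbf w$. This is the case $p=0$ of Kiefer's family $\Phi_p$, $-\infty\le p\le1$. We settle the question for the whole family. For $k\geq2$, the criterion $\Phi_p$ is representable in every model if and only if $p$ is rational, or $p=-\infty$ and $m=2$. Hence exact and constrained $\Phi_p$-optimal design problems are mixed integer second-order cone programs for all rational $p\le1$. For fixed $k$ and $p$, the number of cones is linear in the number of regression vectors, up to the logarithm of a condition number. A bound polynomial in $k$ and $|p|$ is impossible.

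For $k\ge3$ we also determine all representable criteria of the form $\operatorname{tr}\varphi(\cdot)$. It follows that every Schatten $q$-norm with rational $1<q<\infty$ is representable.

**Keywords.** Optimal experimental design, Kiefer's criteria, exact designs, second-order cone programming, cone factorizations.

## 1. Introduction

We study design problems of the form
$$\max_{\mathbf w\in\mathcal W}\ \Phi\big(C_K(M(\mathbf w))\big),\qquad M(\mathbf w)=\sum_{i=1}^s w_iA_iA_i^T. \tag{1.1}$$
The *model* consists of the matrices $A_i\in\mathbb R^{m\times\ell_i}$. Their columns $b_1,\dots,b_n$ are assumed to span $\mathbb R^m$. The set $\mathcal W\subseteq\mathbb R^s_+$ contains the permitted designs, and may involve linear and integrality constraints. The $m\times k$ matrix $K$ has rank $k$, and
$$C_K(M)=\min\{LML^T: LK=I_k\}$$
is the information matrix for the subsystem $K^T\theta$, the minimum being in the Löwner order [9]. We write $C(\mathbf w)=C_K(M(\mathbf w))$.

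Kiefer's criteria [8] are
$$\Phi_p(C)=\Big(\tfrac1k\operatorname{tr}C^p\Big)^{1/p}\quad(p\le 1,\ p\neq0),\qquad \Phi_0(C)=(\det C)^{1/k},\qquad\Phi_{-\infty}(C)=\lambda_{\min}(C),$$
with value $0$ if $p\le0$ and $C$ is singular. The values $p=1,0,-1,-\infty$ give $T$-, $D$-, $A$- and $E$-optimality. For $k=1$ all these criteria coincide.

If a criterion is second-order cone (SOC) representable, then (1.1) can be written as a second-order cone program (SOCP), or as a mixed integer SOCP (MISOCP) for exact designs. Sagnol [10] gave SOCP formulations for $T$-, $A$- and $D$-optimal approximate designs. Sagnol and Harman [12] proved SOC-representability of the $D$- and $A$-criteria as functions of the weights, which permits general constraints. For the other rational exponents, semidefinite formulations [2, 11] and specialized branch-and-bound methods [1] are available. To our knowledge, no exact SOC representation in general models was known for any $p\notin\{1,0,-1\}$.

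Our main result is that **$\mathbf w\mapsto\Phi_p(C(\mathbf w))$ is SOC-representable for every rational $p\le1$, every model and every $K$** (Corollary 4.7). It needs at most
$$2^{O_p(k^2)}\,n\log(2m\Delta)$$
three-dimensional cones. Here $\Delta$ is the ratio of the largest to the smallest absolute value of a nonzero $m\times m$ minor of $[A_1,\dots,A_s,K]$. Table 1 shows that the range of exponents cannot be enlarged.

*Table 1. SOC-representability of $\Phi_p$ in all models, for $2\le k\le m$.*

| Exponent | Representable | Reference |
|---|---|---|
| $p=1,0,-1$ | yes | [10, 12] |
| any other rational $p<1$ | yes | Corollary 4.7 |
| irrational $p$ | no | Theorem 5.1 |
| $p=-\infty$ | only for $m=2$ | Theorem 5.1, using [6] |

The proof uses the correspondence between conic representations and factorizations of slack functions, due to Yannakakis [15] and Gouveia, Parrilo and Thomas [7]. The idea of writing a tangent as a sum of squared differences with positive coefficients comes from Scheiderer [13, 14]. He used it to prove SOC-representability of closed convex semialgebraic sets in the plane, and of compact convex semialgebraic sets with Nash-smooth boundary of strictly positive curvature. The difficulty here is that the eigenvalues of $C(\mathbf w)$ can degenerate at unrelated rates. Lemmas 4.3 and 4.5 deal with this.

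The factor depending on $k$ is large, and we do not claim that our formulation is competitive in computations. Proposition 4.9 shows that exponential size is unavoidable when $|p|$ is large. We leave open whether the size can be polynomial in $k$ for a fixed $p\notin\{1,0,-1\}$.

Section 2 recalls the formulation of $D$-optimality, and Section 3 collects the tools. Section 4 proves the main result. Section 5 gives examples and counterexamples. The Appendix treats general trace criteria and Schatten norms.

## 2. Former SOCP formulation of $D$-optimality

**Proposition 2.1** ([12], Theorem 4.3). *For $\mathbf w\ge0$, the number $\Phi_0(C(\mathbf w))$ is the maximum of $(\prod_jJ_{jj})^{1/k}$ over lower triangular $J\in\mathbb R^{k\times k}$, matrices $Z_i\in\mathbb R^{\ell_i\times k}$ and scalars $t_{ij}\ge0$ such that*
$$\sum_iA_iZ_i=KJ,\qquad\|Z_ie_j\|^2\le t_{ij}w_i,\qquad\sum_it_{ij}\le J_{jj}.$$

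This gives a representation with $O(nk)$ three-dimensional cones. It relies on the fact that a determinant can be read from the diagonal of a Cholesky factor, which has no analogue for $\operatorname{tr}C^p$. Nor can the semidefinite formulations be converted constraint by constraint, because the cone of $3\times3$ positive semidefinite matrices is not SOC-representable [6]. We therefore work with the tangent planes of the criterion.

## 3. SOC-representability

The three-dimensional second-order cone is linearly isomorphic to the cone $\mathbb S^2_+$ of positive semidefinite $2\times2$ matrices. Larger second-order cones can be built from it.

**Definition 3.1.** A set has an *SOC representation of size $N$* if it is the projection of a set defined by linear equations and $N$ linear matrix inequalities of order at most $2$. A concave function is SOC-representable if its hypograph is.

Such sets are semialgebraic, by the Tarski–Seidenberg theorem.

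**Definition 3.2.** A kernel $F:X\times Y\to\mathbb R$ is *admissible of size $N$* if
$$F(x,y)=\sum_{\nu=1}^N\operatorname{tr}U_\nu(x)V_\nu(y)$$
for some maps $U_\nu:X\to\mathbb S^2_+$ and $V_\nu:Y\to\mathbb S^2_+$. No regularity is required of these maps. We write $F\trianglerighteq G$ if $F-G$ is admissible.

For $f,g\ge0$, the kernels $f(x)g(y)$ and $f(x)g(y)(f_1(x)-g_1(y))^2$ are admissible of size one. Admissibility is preserved by sums and by multiplication with $f(x)g(y)$. Taking indicator functions for $f$ and $g$, we may split $X$ and $Y$ into finitely many pieces and argue on each product of pieces.

The next statement is a form of the factorization theorem [7, 13, 15].

**Proposition 3.3.**

*(a) If $\mathcal K$ has an SOC representation of size $N$, then the kernel $(z,\ell)\mapsto\ell(z)$ is admissible of size $N+1$. Here $z\in\mathcal K$, and $\ell$ ranges over the affine functions that are nonnegative on $\mathcal K$.*

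*(b) Let $F$ be a real function on $(0,\infty)^n$. For each $\mathbf v>0$, let $T_{\mathbf v}$ be an affine function with $T_{\mathbf v}(\mathbf v)=F(\mathbf v)$. If $T_{\mathbf v}(\mathbf w)-F(\mathbf w)$ is admissible of size $N$, then the closure of the hypograph of $F$ has an SOC representation of size $N+n+1$.*

*Proof.* (a) Restrict the lifted system to the affine hull of its solution set. Compress each block to its range at a relative interior point. The system is now strictly feasible. By conic duality, $\ell$ is a nonnegative constant plus a sum of inner products of the blocks with positive semidefinite matrices depending on $\ell$. Evaluate this at a lift of $z$.

(b) Let $V_\nu(\mathbf v)$ be the second factors of the kernel. Let $\mathcal L$ be the set of $(\mathbf w,t)$ with $\mathbf w\ge0$ for which there exist $u\ge0$ and $U_\nu\in\mathbb S^2_+$ satisfying
$$T_{\mathbf v}(\mathbf w)-t=u+\sum_\nu\operatorname{tr}U_\nu V_\nu(\mathbf v)\qquad\text{for all }\mathbf v>0.$$
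These equations define an affine subspace, so finitely many of them suffice. The set $\mathcal L$ contains the hypograph. Taking $\mathbf v=\mathbf w$ shows that it has no other point with $\mathbf w>0$. By convexity, $\mathcal L$ lies in the closure of the hypograph.

It remains to show that $\mathcal L$ is closed. We may compress each $U_\nu$ to the span of the ranges of all $V_\nu(\mathbf v)$. Choose finitely many $\mathbf v$ that already give these spans, and add their equations. This bounds $u$ and the $U_\nu$ when $(\mathbf w,t)$ is bounded, and closedness follows. ∎

**Lemma 3.4.** *The positive definite $q\times q$ matrices with condition number at most $\kappa$ lie in a cone generated by at most $(12\kappa q)^q$ matrices $cc^T$.*

*Proof.* Let $c$ range over an $\eta$-net of the unit sphere, with $\eta=1/(4\kappa q)$ and at most $(3/\eta)^q$ points. Suppose that $Z$ is symmetric of operator norm one and that $c^TZc\ge0$ on the net. Then $\lambda_{\min}(Z)\ge-2\eta$, so $\lambda_{\max}(Z)=1$. For $I\preceq G\preceq\kappa I$ we get $\operatorname{tr}GZ\ge1-2\eta\kappa q>0$. Farkas' lemma concludes the proof. ∎

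**Lemma 3.5.** *Let $E(x,y)=E_1(x)-E_2(y)$ be matrix valued. Suppose that $H(x)$ and $G(y)$ take values in cones generated by $N_1$ and $N_2$ matrices of the form $cc^T$, respectively. Then $\operatorname{tr}(GEHE^T)$ is admissible of size $N_1N_2$.*

*Proof.* Expanding $H$ and $G$ gives terms $f(x)g(y)\,(c^TE_1(x)\tilde c-c^TE_2(y)\tilde c)^2$ with $f,g\ge0$. ∎

The last lemma is needed only for the negative results. It is a standard rescaling argument; compare [5].

**Lemma 3.6.** *If a kernel on finite sets is admissible of size $N$ and bounded by $\Lambda$, then its factors can be chosen with $\operatorname{tr}U_\nu\le2$ and $\operatorname{tr}V_\nu\le\Lambda$. Consequently, on finite sets, admissibility of size $N$ is preserved under pointwise limits.*

*Proof.* Fix $\nu$ and restrict to the span of the ranges of the $U_\nu(x)$. Let $\bar U$ maximize the determinant over their convex hull. The optimality condition gives $\operatorname{tr}\bar U^{-1}U_\nu(x)\le2$. Also $\operatorname{tr}\bar UV_\nu(y)\le\Lambda$. Replace the factors by $\bar U^{-1/2}U_\nu\bar U^{-1/2}$ and $\bar U^{1/2}V_\nu\bar U^{1/2}$. The last assertion follows by compactness. ∎

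## 4. SOC-representability of the $\Phi_p$-criterion

We prove a more general result about the criteria
$$\Psi_\varphi(\mathbf w)=\operatorname{tr}\varphi(C(\mathbf w)),$$
where $\varphi:(0,\infty)\to\mathbb R$ is concave and nondecreasing, and $\varphi(0):=\varphi(0+)\ge-\infty$.

**Definition 4.1.** The function $\varphi$ is *balanced* if it is differentiable and, for every $x>0$, there is an exponent $\xi>1$ such that
$$\varphi(x)+\varphi'(x)h-\varphi(x+h)\asymp|h|^\xi\qquad\text{as }h\to0\text{ from both sides}.$$

For example, $x^p/p$ is balanced for $p<1$, $p\ne0$, with $\xi=2$ everywhere. Until Theorem 4.6 we assume that $\varphi$ is semialgebraic and balanced. Put $\psi=\varphi'\geq0$ and $\rho([x,y])=\psi(x)-\psi(y)$.

**Lemma 4.2.** *For each $\Gamma\ge1$ there is $\kappa\ge2$ such that $\rho(J_2)\le\kappa\rho(J_1)$ for all compact intervals $J_1\subseteq J_2\subset(0,\infty)$ with $|J_2|\le\Gamma|J_1|$ and $|J_2|\le\Gamma\min J_2$.*

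*Proof.* The measure $\rho$ has density $-\varphi''$, which is continuous and positive outside a finite set. By Puiseux expansion, this density is comparable to a power of $x$ near $0$ and near $\infty$. Near a point $x_0>0$ it is comparable to $|x-x_0|^{\xi-2}$, with the same $\xi>1$ on both sides.

If $J_2$ is close to $0$ or $\infty$, the density varies by a bounded factor on $J_2$. Otherwise $J_2$ lies in a fixed compact interval. For short $J_2$, the claim then follows from the doubling property of the weights $|x-x_0|^{\xi-2}$. For the remaining $J_2$, the number $\rho(J_1)$ is bounded below by compactness. ∎

For $\varphi=x^p/p$ one can take $\kappa=\Gamma(1+\Gamma)^{2-p}$.

We make two reductions. First, we give each column $b_a$ its own weight, so that $M(\mathbf w)=\sum_{a=1}^nw_ab_ab_a^T$. The original model is recovered by equating weights. Second, $C(\mathbf w)$ is monotone in $\mathbf w$, and $C(\mathbf w+\varepsilon\mathbf 1)\downarrow C(\mathbf w)$ as $\varepsilon\downarrow0$. Hence the hypograph of $\Psi_\varphi$ is the closure of its part over $\mathbf w>0$, and we only consider positive weights.

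For such weights put $M=M(\mathbf w)$, $C=(K^TM^{-1}K)^{-1}$ and $L=CK^TM^{-1}$. Then
$$LK=I,\qquad LM=CK^T,\qquad LML^T=C.$$
The matrix $\min(C,\tau)$ is obtained by truncating the eigenvalues of $C$ at $\tau$. The following lemma is the only place where the finiteness of the design space is used.

**Lemma 4.3.** *For $0<\varepsilon\le1$, all the matrices*
$$M-K\min(C,\tau)K^T+\varepsilon\tau KK^T\qquad(\mathbf w>0,\ \tau>0)$$
*lie in one cone generated by $(2k/\varepsilon)^{O(k)}\,n\log(2m\Delta)$ matrices $cc^T$.*

*Proof.* We use a known consequence of the Cauchy–Binet formula [3]. If $B$ has full row rank and $W$ is a positive diagonal matrix, then $WB^T(BWB^T)^{-1}y$ is a convex combination of the basic solutions of $Bz=y$. When $y$ and the columns of $B$ are columns of $[b_1,\dots,b_n,K]$, each basic solution has at most $m$ nonzero entries. By Cramer's rule they are bounded by $\Delta$.

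Taking $B=[b_1,\dots,b_n]$ and the columns of $K$ for $y$ gives the first of the bounds
$$\sum_aw_a\|K^TM^{-1}b_a\|\le km\Delta,\qquad\|Lb_a\|\le k\Delta. \tag{4.1}$$
For the second, append $K$ to $B$ with weight $\vartheta$ and take $y=b_a$. The entries of
$$\vartheta K^T(M+\vartheta KK^T)^{-1}b_a=\vartheta(C+\vartheta I)^{-1}Lb_a$$
are then bounded by $\Delta$, and we let $\vartheta\to\infty$.

Define $z(x)\in[0,1]$ by $2z-z^2=\min(1,\tau/x)$, so that $z(x)\le\min(1,\tau/x)$. Put $Z=z(C)$ and $\eta_a=ZLb_a$. Then
$$\sum_aw_a(b_a-K\eta_a)(b_a-K\eta_a)^T=(I-KZL)M(I-KZL)^T=M-K\min(C,\tau)K^T.$$
Since $0\preceq Z\preceq I$ and $ZC\preceq\tau I$, the bounds (4.1) give
$$\|\eta_a\|\le k\Delta,\qquad\sum_aw_a\|\eta_a\|\le km\Delta\tau,\qquad\sum_aw_a\|\eta_a\|^2=\operatorname{tr}Z^2C\le k\tau.$$

We next remove the very short vectors $\eta_a$. Let $h=\varepsilon/(2km\Delta)$. If $\theta=\|\eta_a\|/h$ lies in $(0,1)$, write
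$$(b_a-K\eta_a)(b_a-K\eta_a)^T=(1-\theta)b_ab_a^T+\theta\Big(b_a-\frac{K\eta_a}\theta\Big)\Big(b_a-\frac{K\eta_a}\theta\Big)^T-\Big(\frac1\theta-1\Big)K\eta_a\eta_a^TK^T.$$
Over these indices, $\sum w_a\|\eta_a\|^2/\theta=h\sum w_a\|\eta_a\|\le\varepsilon\tau/2$. So the matrix in the statement is a nonnegative combination of the $b_ab_a^T$, plus
$$\sum_a\tilde w_a(b_a-K\tilde\eta_a)(b_a-K\tilde\eta_a)^T+KFK^T.$$
Here $\tilde w_a\geq 0$, $h\le\|\tilde\eta_a\|\le k\Delta$, $\sum_a\tilde w_a\|\tilde\eta_a\|^2\le2k\tau$, and $\frac{\varepsilon\tau}2I\preceq F\preceq\varepsilon\tau I$.

Let $\gamma=\varepsilon/(8k)$, and move $\gamma\tilde w_a\|\tilde\eta_a\|^2KK^T$ from the last term to the $a$th term. What remains of $F$ has condition number at most $4$, so Lemma 3.4 applies to it. For the $a$th term, choose $t\in\{h,2h,4h,\dots\}$ such that $x=\tilde\eta_a/t$ satisfies $1\le\|x\|<2$. That term equals
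$$\tilde w_a\,[b_a,tK]\begin{pmatrix}1&-x^T\\-x&xx^T+\gamma\|x\|^2I\end{pmatrix}[b_a,tK]^T.$$
The middle matrix has order $k+1$ and eigenvalues in $[\gamma/9,9]$, so Lemma 3.4 applies again. There are $n$ values of $a$ and at most $1+\log_2(k\Delta/h)$ values of $t$. ∎

We now compute the slack of the tangent planes. All kernels below are functions of two positive designs $(\mathbf w,\mathbf v)$. The matrices $M,C,L$ belong to $\mathbf w$, and $C',L'$ belong to $\mathbf v$. The function
$$T_{\mathbf v}(\mathbf w)=\operatorname{tr}\big[\varphi(C')+\psi(C')(L'M(\mathbf w)L'^T-C')\big]$$
is affine in $\mathbf w$ and equals $\Psi_\varphi(\mathbf v)$ at $\mathbf w=\mathbf v$. Our aim is to show that $S=T_{\mathbf v}(\mathbf w)-\Psi_\varphi(\mathbf w)$ is admissible.

Let $\lambda_1\ge\dots\ge\lambda_k$ and $\mu_1\ge\dots\ge\mu_k$ be the eigenvalues of $C$ and $C'$. Fix orthonormal eigenbases, and let $P_i$ and $Q_i$ be the projectors on the first $i$ eigenvectors of $C$ and $C'$. In particular $P_0=Q_0=0$. For $1\le i,j<k$ put
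$$\alpha_i=\lambda_i-\lambda_{i+1},\qquad\beta_j=\psi(\mu_{j+1})-\psi(\mu_j),$$
and let $\alpha_0=\infty$, $\alpha_k=\lambda_k$, $\beta_0=\psi(\mu_1)$. These numbers are nonnegative, and
$$C=\sum_{i=1}^k\alpha_iP_i,\qquad\psi(C')=\sum_{j=0}^{k-1}\beta_j(I-Q_j).$$
With $d(x,y)=\varphi(y)+\psi(y)(x-y)-\varphi(x)$, define
$$\sigma=\sum_{i=1}^kd(\lambda_i,\mu_i),\qquad\omega_{ij}=\min(i,j)-\operatorname{tr}P_iQ_j,\qquad\delta_l=P_l-Q_l.$$
In the Frobenius norm, $\omega_{ll}=\frac12\|\delta_l\|^2$. Finally, for $0\le r\le j<k$, let
$$M_r=M-K\min(C,\lambda_{r+1})K^T,\qquad R_{rj}=\operatorname{tr}\big[(I-Q_j)L'M_rL'^T\big].$$

From the definitions,
$$S=\sigma+\sum_{j=0}^{k-1}\beta_j\Big(\operatorname{tr}\big[(I-Q_j)L'ML'^T\big]-\sum_{i>j}\lambda_i\Big).$$
We have $L'ML'^T=L'M_rL'^T+\sum_{i>r}\alpha_iP_i$ and $\operatorname{tr}(I-Q_j)P_i=\omega_{ij}+(i-j)_+$. Moreover, $\sum_i\alpha_i(i-j)_+=\sum_{i>j}\lambda_i$ and $\omega_{kj}=0$. Hence, for any choice of indices $0\le r(j)\le j$,
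$$S=\sigma+\sum_{j=0}^{k-1}\beta_j\Big(R_{r(j),j}+\sum_{r(j)<i<k}\alpha_i\omega_{ij}\Big). \tag{4.2}$$

The terms of this sum need not be admissible. The next lemma shows that they become so after an arbitrarily small addition.

**Lemma 4.4.** *Let $0<\varepsilon\le1$ and $0\le r\le j<k$. The following kernels are admissible:*

*(a) $\|\delta_l\|^2$ and $4k-\|\delta_l\|^2$;*

*(b) $\omega_{ij}+5\varepsilon\|\delta_l\|^2$, for every $l$ between $i$ and $j$ inclusive;*

*(c) $R_{rj}+\varepsilon\lambda_{r+1}\|\delta_j\|^2$;*

*(d) $R_{rj}+\varepsilon R_{rr}+3\varepsilon\lambda_{r+1}\|\delta_r\|^2$.*

*Proof.* (a) Apply Lemma 3.5, noting that $4l-\|P_l-Q_l\|^2=\|P_l+Q_l\|^2$.

(b) If $i\le l\le j$, then $\omega_{ij}=\|(I-Q_j)P_i\|^2=\|(I-Q_j)\delta_lP_i\|^2$. If $j\le l\le i$, then $\omega_{ij}=\|Q_j\delta_l(I-P_i)\|^2$. In both cases $\omega_{ij}=\operatorname{tr}(Q\delta_lP\delta_l)$, with projectors $P=P(\mathbf w)$ and $Q=Q(\mathbf v)$. The kernel in (b) therefore equals
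$$\operatorname{tr}[(Q+\varepsilon I)\delta_l(P+\varepsilon I)\delta_l]+\varepsilon\operatorname{tr}[(2I-Q)\delta_l^2]+\varepsilon\operatorname{tr}[\delta_l(2I-P)\delta_l]+(\varepsilon-\varepsilon^2)\|\delta_l\|^2.$$
Each term is admissible by Lemmas 3.4 and 3.5.

(c) Put $E_l=(I-Q_l)L'-(I-P_l)L$, so that $E_lK=\delta_l$. Since $LM_r=\sum_{i\le r}\alpha_iP_iK^T$, we have $(I-P_l)LM_r=0$ for $l\ge r$. Thus
$$R_{rj}=\operatorname{tr}(E_jM_rE_j^T)=\operatorname{tr}\big[(I-Q_j)E_rM_rE_r^T\big].$$
Let $H=M_r+\varepsilon\lambda_{r+1}KK^T$. The kernel in (c) is $\operatorname{tr}(E_jHE_j^T)$, which is admissible by Lemmas 4.3 and 3.5.

(d) Let $G=I-Q_j+\varepsilon I$. The kernel equals
$$\operatorname{tr}(GE_rHE_r^T)+\varepsilon\lambda_{r+1}\operatorname{tr}[(3I-G)\delta_r^2].$$
Since $\varepsilon I\preceq G\preceq2I$, Lemmas 3.4, 3.5 and 4.3 apply. ∎

The addition will be taken from the other terms of (4.2). The following lemma says that $\sigma$ can supply it when $\beta_j$ is much larger than $\beta_l$. Fix $\kappa$ as in Lemma 4.2, with $\Gamma=6k2^k$.

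**Lemma 4.5.** *The kernel $\sigma$ is admissible. Moreover, let $1\le j<k$ and $0\le l<k$. Suppose that, on some set of designs $\mathbf w$, a function $u=u(\mathbf w)\ge0$ satisfies*
$$3u\le\alpha_l,\qquad u\le\lambda_{j+1},\qquad|\lambda_j-\lambda_{l+1}|\le k2^ku,\qquad|\lambda_{j+1}-\lambda_{l+1}|\le k2^ku. \tag{4.3}$$
*Then $4\kappa\sigma\trianglerighteq u\beta_j$ for these $\mathbf w$ and for the $\mathbf v$ with $\beta_j\ge2\kappa\beta_l$.*

*Proof.* Every closed convex semialgebraic subset of $\mathbb R^2$ is SOC-representable [13]. (For hypographs of rational powers this is classical [2].) By Proposition 3.3(a), $d$ is admissible, and hence so is $\sigma$.

We use the identity
$$d(x,y)=d(\tilde x,y)+d(x,\tilde x)+(x-\tilde x)(\psi(y)-\psi(\tilde x)).$$
For any positive function $\tilde x$ of $\mathbf w$, it gives
$$d(\lambda_i,\mu_i)\trianglerighteq(\lambda_i-\tilde x)(\psi(\mu_i)-\psi(\tilde x)). \tag{4.4}$$

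Let $t=u/\kappa\le u/2$. Apply (4.4) with $\tilde x=\lambda_j+t$ for $i=j$, and with $\tilde x=\lambda_{j+1}-t$ for $i=j+1$. Adding the two relations gives
$$\sigma\trianglerighteq t\beta_j-t\rho([\lambda_{j+1}-t,\lambda_j+t]).$$
Next apply (4.4) with $\tilde x=\lambda_{l+1}+u$ for $i=l+1$ and, if $l\ge1$, with $\tilde x=\lambda_l-u$ for $i=l$. Put $J_1=[\lambda_{l+1}+u,\lambda_{l+1}+2u]$. Using $3u\le\alpha_l$, or $\psi\ge0$ if $l=0$, we obtain
$$\sigma\trianglerighteq-u\beta_l+u\rho(J_1).$$

Let $J_2$ be the smallest interval containing $J_1$ and $[\lambda_{j+1}-t,\lambda_j+t]$. By (4.3), $|J_2|\le3k2^ku$ and $\min J_2\ge u/2$. Lemma 4.2 gives $t\rho(J_2)\le u\rho(J_1)$, and both sides depend only on $\mathbf w$. Therefore
$$2\sigma\trianglerighteq u(\beta_j/\kappa-\beta_l).$$
Where $\beta_j\ge2\kappa\beta_l$, the kernel $u(\beta_j/(2\kappa)-\beta_l)$ is admissible. This proves the claim. ∎

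**Theorem 4.6.** *Let $\varphi$ be concave, nondecreasing and semialgebraic, and either affine or balanced. Then, for every model and every $K$, the function $\Psi_\varphi$ has an SOC representation of size at most $c(k,\varphi)\,n\log(2m\Delta)$.*

*Proof.* By Proposition 3.3(b), it suffices to show that $S$ is admissible and to bound its size. If $\varphi$ is affine, then $S=\beta_0R_{00}$, which is admissible by Lemma 4.4(c) because $\delta_0=0$. Assume now that $\varphi$ is balanced. We write $F\lesssim G$ if $G\trianglerighteq cF$ for a constant $c>0$ depending only on $k$ and $\varphi$.

*Step 1: separating an admissible part of $S$.* Partition the designs $\mathbf w$ according to the set of large spectral gaps,
$$\mathcal G=\{0\}\cup\{1\le r<k:\lambda_r\ge2\lambda_{r+1}\},$$
and work on one piece. In (4.2), let $r(j)$ be the largest element of $\mathcal G$ not exceeding $j$. Then
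$$\lambda_{r(j)+1}\le2^k\lambda_{j+1},\qquad\text{and}\qquad\lambda_{r+1}\le\alpha_r\ \text{ for }r\in\mathcal G. \tag{4.5}$$

For $r\in\mathcal G\setminus\{0\}$ we have $R_{rr}=R_{r-1,r}+\frac12\alpha_r\|\delta_r\|^2$ and $\lambda_r\le2\alpha_r$. Lemma 4.4(c) with $\varepsilon=1/8$ then gives $R_{rr}\trianglerighteq\frac14\alpha_r\|\delta_r\|^2$. Also $R_{00}\trianglerighteq0$. Thus every term of
$$\Theta=\sigma+\sum_{r\in\mathcal G}\beta_rR_{rr}+\sum_{l\notin\mathcal G,\ l<k}\alpha_l\beta_l\omega_{ll}$$
is admissible, and
$$\sigma\lesssim\Theta,\qquad\beta_rR_{rr}\lesssim\Theta\ \ (r\in\mathcal G),\qquad\alpha_l\beta_l\|\delta_l\|^2\lesssim\Theta\ \ (1\le l<k). \tag{4.6}$$

Since $\omega_{i0}=0$, the difference $S-\Theta$ is a sum of fewer than $k^2$ terms, of two kinds:

- $\alpha_i\beta_j\omega_{ij}$, where $j\ge1$, $r(j)<i<k$ and $i\ne j$;
- $\beta_jR_{r(j),j}$, where $j\notin\mathcal G$.

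It is enough to prove that $F+\Theta/k^2$ is admissible for each such term $F$. After a further finite partition, we will find a kernel $A\lesssim\Theta$ such that $F+\varepsilon A$ is admissible for all small $\varepsilon>0$. This suffices: if $\Theta\trianglerighteq cA$, take $\varepsilon\le c/k^2$ and use $\Theta\trianglerighteq 0$.

*Step 2: terms of the first kind.* Partition the designs $\mathbf w$ according to an index $l$ that maximizes $\alpha_l$ between $i$ and $j$ inclusive. If $j\in\mathcal G$, then $i>j$, and by (4.5) we may take $l=j$. Put $A=\alpha_l\beta_j\|\delta_l\|^2$. Since $\alpha_i\le\alpha_l$, Lemma 4.4(b) shows that $F+\varepsilon A$ is admissible. It remains to check that $A\lesssim\Theta$.

On the set of $\mathbf v$ with $\beta_j\le2\kappa\beta_l$, this follows from (4.6). On the complementary set we have $l\ne j$, so $j\notin\mathcal G$. Let $u=2^{-k}\alpha_l$. As $l>r(j)$, (4.5) gives $\alpha_l\le\lambda_{r(j)+1}\le2^k\lambda_{j+1}$. All gaps with indices between $l$ and $j$ are at most $\alpha_l$. Hence (4.3) holds, and Lemmas 4.4(a) and 4.5 give
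$$A\lesssim\alpha_l\beta_j\lesssim\sigma\lesssim\Theta.$$

*Step 3: terms of the second kind.* Write $r=r(j)<j$. On the set where $\beta_j\le2\kappa\beta_r$, take
$$A=\beta_j\big(R_{rr}+3\lambda_{r+1}\|\delta_r\|^2\big).$$
Then $F+\varepsilon A$ is admissible by Lemma 4.4(d). Moreover $A\lesssim\Theta$ by (4.5) and (4.6), where we recall that $\delta_0=0$.

On the complementary set, take $A=\beta_j\lambda_{r+1}\|\delta_j\|^2$. Then $F+\varepsilon A$ is admissible by Lemma 4.4(c). By (4.5), the function $u=2^{-k}\lambda_{r+1}$ satisfies (4.3) with $l=r$. Lemmas 4.4(a) and 4.5 give
$$A\lesssim\lambda_{r+1}\beta_j\lesssim\sigma\lesssim\Theta.$$
Thus $S$ is admissible.

*Step 4: size.* The number of pieces and the number of applications of the lemmas are bounded in terms of $k$. The values of $\varepsilon$ and the size of $d$ depend only on $k$ and $\varphi$. The model enters only through Lemma 4.3, which is used at most once in each term. This gives the stated bound. ∎

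**Corollary 4.7** (SOC-representability of $\Phi_p$). *For every rational $p\le1$, every model and every $K$, the function $\mathbf w\mapsto\Phi_p(C(\mathbf w))$ has an SOC representation of size $2^{O_p(k^2)}\,n\log(2m\Delta)$.*

*Proof.* The case $p=0$ is Proposition 2.1. Otherwise take $\varphi(x)=x^p/p$. By Theorem 4.6, the set
$$\mathcal K=\{\mathbf w\geq0:\Phi_p(C(\mathbf w))\ge1\}=\{\mathbf w\geq0:\Psi_\varphi(\mathbf w)\ge k/p\}$$
is SOC-representable. Multiply the constant terms of its representation by a variable $t\ge0$, keeping the constraint $\mathbf w\ge0$. For $t>0$ the resulting system says that $\mathbf w/t\in\mathcal K$, that is, $\Phi_p(C(\mathbf w))\ge t$. For $t=0$ it describes a subset of $\mathbb R^s_+$ containing $0$. By monotonicity, adding the cone $\mathbb R^s_+\times\mathbb R_-$ gives exactly the hypograph.

For this $\varphi$ we have $\kappa=2^{O_p(k)}$. The proof of Theorem 4.6 therefore uses $2^{O(k)}$ pieces and values $\varepsilon\ge2^{-O_p(k)}$. Lemmas 3.4 and 4.3 then give $c(k,\varphi)=2^{O_p(k^2)}$. ∎

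**Corollary 4.8** ((MI)SOCP formulation). *Let $p\le1$ be rational and $\Phi=\Phi_p$. Problem (1.1) is an SOCP when $\mathcal W$ is SOC-representable. It is an MISOCP when $\mathcal W$ is the set of integer points of such a set.*

### Complexity of the representation

If the $A_i$ and $K$ have integer entries bounded by $H$, Hadamard's inequality gives $\Delta\le(\sqrt mH)^m$. For fixed $k$ and $p$, the number of cones is then polynomial in the length of the input, even when $m$ grows. On the other hand, no bound can be polynomial in the input length and $|p|$.

**Proposition 4.9.** *For each $m\ge2$ there is a model with $K=I_m$ and $m^2$ regression vectors in $\{0,\pm1\}^m$ such that, for all $p\le-m^3$, every SOC representation of $\Phi_p(M(\mathbf w))$ has size $2^{\Omega(m)}$.*

*Proof.* Take the vectors $e_i$ and $e_i\pm e_j$ for $i<j$. Then $M(\mathbf w)$ ranges over all diagonally dominant symmetric matrices with nonnegative diagonal. For $a,b\in\{0,1\}^{m-1}$ put $x=(1,-a)$ and $y=(1,b)$. The matrix $mI+xx^T$ is diagonally dominant, and its criterion value is at least $m$.

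Since $\lambda_{\min}\ge m^{1/p}\Phi_p$, the affine function $y^TMy-m^{1/p}\|y\|^2t$ is nonnegative on the hypograph. At $M=mI+xx^T$ and $t=m$, it equals
$$(1-a^Tb)^2+m\|y\|^2(1-m^{1/p}).$$
The second term depends only on $b$ and is at most $m^2\ln m/|p|\le1$. If there is a representation of size $N-1$, Proposition 3.3(a) thus shows that $(1-a^Tb)^2+1$ is admissible of size $N$.

By Lemma 3.6 we may assume $\operatorname{tr}U_\nu\le2$ and $\operatorname{tr}V_\nu\le m^2$. With $\gamma=1/(2m^2N)$,
$$(1-a^Tb)^2+2=\sum_\nu\operatorname{tr}\big[(U_\nu+\gamma(\operatorname{tr}U_\nu)I)V_\nu\big]+\gamma\sum_\nu\big[(2-\operatorname{tr}U_\nu)m^2+(\operatorname{tr}U_\nu)(m^2-\operatorname{tr}V_\nu)\big].$$
Apply Lemma 3.4 to the matrices $U_\nu+\gamma(\operatorname{tr}U_\nu)I$. It shows that the left side has nonnegative rank $O(m^4N^3)$. Braun, Fiorini, Pokutta and Steurer [4] proved that a nonnegative matrix with entries $3$ when $a^Tb=0$ and $2$ when $a^Tb=1$ has nonnegative rank $2^{\Omega(m)}$. The result follows. ∎

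## 5. Examples

### The case $p=-2$

For $K=I_m$ there is a short explicit formulation. For each set $\mathcal I$ of $m-1$ columns, let $c_{\mathcal I}$ be their generalized cross product. By the Cauchy–Binet formula, $M^{-1}$ is a nonnegative combination of the matrices $c_{\mathcal I}c_{\mathcal I}^T$. Hence, for nonsingular $M$,
$$\operatorname{tr}M^{-2}=\min\big\{\|T\|^2:\ T=T^T,\ c_{\mathcal I}^TTc_{\mathcal I}\ge c_{\mathcal I}^TM^{-1}c_{\mathcal I}\ \text{ for all }\mathcal I\big\}.$$
Indeed, $T=M^{-1}$ is feasible. Any feasible $T$ satisfies $\operatorname{tr}TM^{-1}\ge\operatorname{tr}M^{-2}$, so $\|T\|\ge\|M^{-1}\|$ by the Cauchy–Schwarz inequality. Each constraint bounds the variance of one linear function, and is SOC-representable [12]. This formulation has up to $\binom n{m-1}$ such constraints, whereas the bound of Corollary 4.7 is linear in $n$.

### Block designs with blocks of size two

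In the block model of [12], the regression vectors are the columns of a reduced incidence matrix of the complete graph on $m+1$ treatments. Let $K$ describe $k$ independent pairwise comparisons. Then $[A_1,\dots,A_s,K]$ is totally unimodular, so $\Delta=1$. For fixed $k$ and rational $p$, the exact $\Phi_p$-optimal design problem has an MISOCP formulation with $O(s\log(2m))$ cones, in addition to the constraints on the weights.

### Exponents with no representation

We use the following result of Fawzi [6].

**(F)** *Let $x_1,x_2,\dots\in\mathbb R^3$ be such that any three are linearly independent. There is no $N$ for which all finite submatrices of the kernel $(x_l,y)\mapsto(x_l^Ty)^2$, $y\in\mathbb R^3$, are admissible of size $N$.*

We also need a test model. Take the vectors $Kc$, where $c$ ranges over the vectors of Lemma 3.4 with $q=k$ and $\kappa=3$. Add $m-k$ vectors completing the columns of $K$ to a basis. In this model $C(\mathbf w)=\sum_cw_ccc^T$ is linear in $\mathbf w$. It takes every positive definite value with condition number at most $3$.

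**Theorem 5.1.** *Fix $2\le k\le m$, the matrix $K$, and $p\in[-\infty,1]$. The function $\Phi_p(C(\mathbf w))$ is SOC-representable in every model if and only if $p$ is rational, or $p=-\infty$ and $m=2$.*

*Proof.* Rational $p$ is covered by Corollary 4.7. If $p$ is irrational, use the test model with $C=\operatorname{diag}(x,1,\dots,1)$ and $1\le x\le3$. The function $(x^p+k-1)^{1/p}$ is not semialgebraic, so there is no representation.

Let $p=-\infty$. The hypograph is described by $\mathbf w\geq 0$ and $M(\mathbf w)\succeq tKK^T$, which is an SOC representation when $m=2$. Suppose that $m\ge3$. After a linear change of parameters, $K=[e_1,\dots,e_k]$. For $0\le\vartheta\le1$ put
$$x_\vartheta=(\vartheta^2,\vartheta,1,0,\dots,0)^T,\qquad M_\vartheta=KK^T+x_\vartheta x_\vartheta^T+\sum_{i\ge4}e_ie_i^T.$$
Because $k\ge2$, these matrices form a compact family of positive definite matrices. By Lemma 3.4, they are all moment matrices of a single model.

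For $y\in\mathbb R^3\times\{0\}$, the function $y^T(M-tKK^T)y$ is nonnegative on the hypograph. At the point $(M_\vartheta,1)$ of the hypograph, it equals $(x_\vartheta^Ty)^2$. By Proposition 3.3(a), an SOC representation would contradict (F). ∎

## Appendix: Other optimality criteria

### A.1. Trace criteria

The hypotheses of Theorem 4.6 are necessary as soon as $k\ge3$.

**Theorem A.1.** *Fix $3\le k\le m$ and $K$, and let $\varphi$ be concave and nondecreasing. Then $\Psi_\varphi$ is SOC-representable in every model if and only if $\varphi$ is semialgebraic and either affine or balanced.*

*Proof.* Sufficiency is Theorem 4.6. Conversely, suppose that $\Psi_\varphi$ has a representation of size $N$ in the test model. Taking $C=xI$ shows that $\varphi$ is semialgebraic.

Assume that $\varphi$ is neither affine nor balanced. Then there are a point $x_0>0$, a supergradient $\psi_0$ at $x_0$ and a sign $\varsigma$ such that the nonnegative convex function
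$$f(h)=\varphi(x_0)+\varsigma\psi_0h-\varphi(x_0+\varsigma h)$$
satisfies $f(-h)>0$ for $h>0$, and $f(h)=o(f(-h))$ as $h\downarrow0$. There are three cases.

- If $\varphi$ has a kink, take it for $x_0$ and let $\psi_0$ be the right derivative.
- If $\varphi$ is differentiable and has an affine piece, take an endpoint in $(0,\infty)$ of a maximal such piece.
- Otherwise, take a point where the two one-sided Puiseux exponents differ.

Fix $\varepsilon\in(0,1)$. Since $f(-h)$ is asymptotic to a positive multiple of a power of $h$, there is $h\in(0,x_0/2)$ with $f(h)\le f(-\varepsilon h)$. Put $\gamma=f(-\varepsilon h)/(\varepsilon h)$. By convexity, $f(z)+\gamma z+\gamma\varepsilon h\ge0$ on the domain of $f$.

Write $X=\varsigma(C-x_0I)$. Applying the last inequality to $z=\lambda_{\min}(X)$ gives, for every unit vector $y$,
$$\operatorname{tr}f(X)+\gamma\,y^TXy+\gamma\varepsilon h\ge0.$$
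Here $\operatorname{tr}f(X)=k\varphi(x_0)+\varsigma\psi_0\operatorname{tr}X-\Psi_\varphi(\mathbf w)$. Replacing $\Psi_\varphi(\mathbf w)$ by $t$, we obtain an affine function that is nonnegative on the hypograph.

Evaluate this function on the graph of $\Psi_\varphi$ at $X=hxx^T$, with $\|x\|=1$, and divide by $\gamma h$. The result is $(x^Ty)^2+\eta$, where the constant $\eta=\varepsilon+f(h)/(\gamma h)$ is at most $2\varepsilon$. By Proposition 3.3(a), this kernel is admissible of size $N+1$. Letting $\varepsilon\to0$ and using Lemma 3.6 contradicts (F). ∎

### A.2. Schatten norms

Theorem 4.6 also has a consequence that does not involve a design space. The Schatten $q$-norm of a matrix is the $\ell_q$-norm of its singular values.

**Corollary A.2.** *For every rational $q\in(1,\infty)$, the Schatten $q$-norm on real matrices of any fixed size is SOC-representable.*

*Proof.* It suffices to represent the unit ball and then homogenize. By passing from $X$ to $\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$, we may restrict to symmetric $k\times k$ matrices. Define
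$$f(x)=|x-2|^q\quad(0\le x\le3),\qquad f(x)=(q+1)(x-3)+9/x-2\quad(x\ge3).$$
This function is convex and differentiable, with $f'<q+1$. So $\varphi(x)=(q+1)x-f(x)$ is concave, increasing and semialgebraic. It is balanced, with exponent $q$ at $x=2$ and exponent $2$ elsewhere.

Since $f>1$ outside $[1,3]$, a matrix $C\succeq0$ satisfies $\operatorname{tr}f(C)\le1$ exactly when $C-2I$ lies in the unit ball. In the test model with $K=I_k$, the unit ball is therefore
$$\{M(\mathbf w)-2I:\ \mathbf w\ge0,\ \Psi_\varphi(\mathbf w)\ge(q+1)\operatorname{tr}M(\mathbf w)-1\}.$$
This set is SOC-representable by Theorem 4.6. ∎

For $q\ne2$, this ball lacks either smoothness or strictly positive curvature at singular matrices, so the theorem of [14] does not apply to it.
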